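\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\mR}{\mathfrak R}
\newcommand{\mS}{\mathfrak S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
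\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}

\title[Sharp stability threshold for the trapped Landau equation]{On the Landau equation with harmonic potential: the sharp tail threshold for nonlinear stability and the exact relaxation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a time-periodic Maxwell--Boltzmann distribution of the Landau--Coulomb equation with harmonic potential, and let $r\in[0,1)$ be its rotation parameter. We consider perturbations which leave the conserved quantities unchanged and are small in a Sobolev space with weight $M^{-a}$, $0<a<1$. Cao, He and Ji proved stability for $a>\frac{3+r}4$. We prove that
(i) $M$ is nonlinearly stable if and only if $a\ge\frac{1+r}2$. Below this threshold, arbitrarily small perturbations become arbitrarily large in any prescribed Gaussian weighted norm, although the linearized equation is stable in weighted $L^2$.
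(ii) In the stable range, the relaxation rate in the norm with weight $M^{-b}$, $0<b\le a$, is exactly $(t\sqrt{\log t})^{-2(a-b)/(1+r)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A gas held in an isotropic harmonic trap need not come to rest. As Boltzmann noticed in 1876 \cite{Bo}, it can oscillate, rotate and breathe forever without producing entropy. We ask which perturbations of these states relax, and how fast, for the Landau--Coulomb equation
\begin{equation}\label{landau}
\pa_tF+v\cdot\na_xF-x\cdot\na_vF=Q(F,F),\qquad F|_{t=0}=F_0\ge0,\qquad z=(x,v)\in\R^3\times\R^3 .
\end{equation}

\noindent$\bullet$ With $\Phi(v)=|v|^{-1}(\mathbb I-|v|^{-2}v\otimes v)$, the collision operator is
\[
Q(g,f)=A[g]:\na_v^2f+8\pi gf,\qquad A[g]:=\Phi*_vg .
\]
We set $B[g]:=\na_v\cdot A[g]$, so that $\na_v\cdot B[g]=-8\pi g$.

\noindent$\bullet$ The equation has thirteen conservation laws. The values of the conserved quantities are
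\[
\Psi(F_0):=\int_{\R^6}\big(1,\ x,\ v,\ |x|^2,\ x\cdot v,\ |v|^2,\ x\times v\big)F_0\,dz .
\]

\subsection{Time-periodic Maxwell--Boltzmann distributions}
The nonzero solutions of finite mass and energy which produce no entropy are classified in \cite[Theorem 1.1]{CHJ}. They are
\begin{equation}\label{MB}
M=\mathsf m\,e^{-h_M},\qquad 2h_M=\mathsf a|X|^2+2\mathsf b\,X\cdot V+\mathsf c|V|^2+2X\cdot\mathsf RV,
\end{equation}
where $X=x\cos t-v\sin t-x_0$ and $V=x\sin t+v\cos t-v_0$. Here $\mathsf m,\mathsf a,\mathsf c>0$, $\mathsf d:=\sqrt{\mathsf{ac}-\mathsf b^2}>0$, and $\mathsf R$ is a skew-symmetric matrix with operator norm $\|\mathsf R\|<\mathsf d$. We define
\[
r:=\frac{\|\mathsf R\|}{\mathsf d}\in[0,1),\qquad a_*:=\frac{1+r}2 .
\]
Two questions guide this paper.

\step{$(Q1)$. Admissible tails.} For which $a\in(0,1)$ is $M$ stable under perturbations which decay like $M^a$?

\step{$(Q2)$. Relaxation rate.} What is the true rate of convergence for the nonlinear equation?

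\subsection{Short review and difficulties}
We only mention the works closest to ours.

$\bullet$ Without a potential, the stability of Maxwellians for the Landau equation is due to Guo \cite{Guo}. Carrapatoso and Mischler \cite{CM} extended it to polynomial velocity tails, developing the enlargement method of \cite{GMM}. On the torus, therefore, Gaussian decay of the perturbation is not needed.

$\bullet$ With a confining potential, linear equations are studied in \cite{Ta,CDHMMS,HJL}. For \eqref{landau}, Cao, He and Ji \cite[Theorem 1.3]{CHJ} proved nonlinear stability for data which are small in $H^5$ with weight $M^{-a}$ (slightly less on the derivatives), provided that $a>\frac{3+r}4$. They obtained the decay $t^{-q_0}$, $q_0<\frac{2a-1}{1+r}$, in the norm with weight $M^{-1/2}$. They compared this rate with a linear toy model, and raised the problem of relaxing the decay of the data. Recently He and Ji \cite{HJ} treated the cutoff Boltzmann equation, again under the restriction $a>\frac{3+r}4$.

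\smallskip
The main difficulty is that the collision frequency of $M$ decays like a Gaussian in $x$. Far from the centre the perturbation is much denser than $M$, so the nonlinear term dominates the linear one. In \cite{CHJ} this is overcome by a decay faster than $t^{-1/2}$ in the norm with weight $M^{-1/2}$, and this is the origin of the restriction on $a$. At the threshold found below this norm decays more slowly, and for $r=0$ it has no decay rate at all.

\subsection{Notations and main results}
We write $\lr z=(1+|z|^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2(\R^6)}$ and $\BB_K=\{|z|\le K\}$. The tensor of all derivatives of order $k$ in $z$ is $\na^kf$. The symbols $\ls$ and $\sim$ hide positive constants. For $a>0$ and $\vartheta\in(0,1]$, let
\[
\|f(t)\|_{X^N_{a,\vartheta}}:=\sum_{k\le N}\big\|e^{a\,h_M(t)^\vartheta}\na^kf(t)\big\|,\qquad X_a^N:=X^N_{a,1},\qquad \omega(t):=\frac1{\lr t\sqrt{\log(e+t)}} .
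\]
Thus $X^N_a$ is $H^N$ with weight $M^{-a}$. A solution is called \emph{smooth} if it is continuous in time with values in every $X^n_a$. Uniqueness is understood among nonnegative solutions in $L^\infty_{\rm loc}X^4_a$. The local theory is given in Proposition \ref{local}.

\begin{thm}[Nonlinear stability and exact rate]\label{T1}
Let $M$ be given by \eqref{MB}, let $N\ge4$ and $a\in[a_*,1)$. There is $\vep_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $F_0\ge0$, $\Psi(F_0)=\Psi(M(0))$ and $\|F_0-M(0)\|_{X^N_a}\le\vep_0$, then \eqref{landau} has a unique global solution $F\ge0$. For every $b\in(0,a]$ and $t\ge0$,
\[
\|F(t)-M(t)\|_{X^N_b}\le C_b\,\omega(t)^{\frac{a-b}{a_*}}\,\|F_0-M(0)\|_{X^N_a}.
\]
\item[(ii)] For every $\vep\in(0,\vep_0]$ and every sufficiently large $T$, there is $F_0$ as in (i) such that $\|F_0-M(0)\|_{X^N_a}\le\vep$ and, for every $b\in(0,a]$,
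\[
\|F(T)-M(T)\|_{X^N_b}\ge c_b\,\vep\,\omega(T)^{\frac{a-b}{a_*}} .
\]
\end{itemize}
The positive constants $c_b,C_b$ depend only on $M,N,a,b$.
\end{thm}

\begin{thm}[Nonlinear instability below the threshold]\label{T2}
Let $M$ be given by \eqref{MB}. Assume either $\vartheta=1$ and $0<a<a_*$, or $0<\vartheta<1$ and $a>0$. For all $b\in(0,a]$, $N\ge4$ and $\Lambda\ge1$, there is a positive $F_0\in M(0)+C_c^\infty(\R^6)$ with $\Psi(F_0)=\Psi(M(0))$ such that
\[
\|F_0-M(0)\|_{X^N_{a,\vartheta}}\le\Lambda^{-1},\qquad \sup_{0\le t<T^*}\|F(t)-M(t)\|_{X^4_{b,\vartheta}}>\Lambda .
\]
Here $T^*\in(0,\infty]$ is the lifespan of the smooth solution $F$.
\end{thm}

If the conserved quantities are perturbed as well, the endpoint changes sides.

\begin{cor}[Lyapunov stability]\label{C}
Let $N\ge4$ and $0<b<a<1$. If $a>a_*$, every $F_0\ge0$ sufficiently close to $M(0)$ in $X^N_a$ generates a global solution, and
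\[
\sup_{t\ge0}\|F(t)-M(t)\|_{X^N_b}\ls\|F_0-M(0)\|_{X^N_a}.
\]
If $a\le a_*$, there are positive data arbitrarily close to $M(0)$ in $X_a^N$ whose smooth solutions become arbitrarily large in $X^N_b$.
\end{cor}

We add four comments.

\step{(1).} The data of \cite[Theorem 1.3(i)]{CHJ} are small in $X^5_a$ with $a=1-2\delta-5\eta$, in the notation used there. The case $b=\frac12$ of Theorem \ref{T1} then gives an exponent larger than their $q_0$. Taking $b$ small, we also obtain the decay $t^{-q}$ in $L^1\cap L^\infty$ for every $q<\frac{2a}{1+r}$.

\step{(2).} The toy model of \cite{CHJ} predicts the correct power of $t$. The logarithmic gain is an effect of the velocity diffusion, which that model does not contain.

\step{(3).} The linearized equation obeys the estimate of Theorem \ref{T1}(i), with $N=0$, for all $0<b\le a<1$ (Proposition \ref{lin}). The instability is produced by the collisions of the perturbation with itself.

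\step{(4).} Theorem \ref{T2} rules out stability in Gaussian norms below the threshold and in all stretched exponential norms, even with an arbitrary loss in the coefficient of the weight. We do not decide whether such solutions are global and converge in unweighted or polynomially weighted norms.

\subsection{Ideas and strategies}
\subsubsection{Reduction to a static distribution}
A change of variables from \cite{CHJ}, recalled in the Appendix, turns $h_M$ into $h:=|z|^2/2$ and \eqref{landau} into
\begin{equation}\label{red}
\pa_tF+\cT F=\kappa(t)Q(F,F),\qquad \cT=Jz\cdot\na,\qquad J=\begin{pmatrix}\mR&\mS\\-\mS&-\mR\end{pmatrix}.
\end{equation}
Here $\mR x=r(x_2,-x_1,0)$, $\mS=\mathrm{diag}(\sqrt{1-r^2},\sqrt{1-r^2},1)$, and $\kappa$ is smooth with $0<\kappa_-\le\kappa\le\kappa_+$. The old and new times are comparable, and so are the norms. \emph{From now on we work with \eqref{red}.} Constants depend on $M$ only through $(r,\kappa_\pm)$, and they are locally uniform in these parameters.

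The equilibrium is now $\cM=e^{-h}=\rho\mu$, with $\rho=e^{-|x|^2/2}$ and $\mu=e^{-|v|^2/2}$. The perturbation $f=F-\cM$ solves
\begin{equation}\label{pert}
(\pa_t+\cT)f=\kappa\big(A[F]:\na_v^2f+8\pi f^2+\cK f\big),\qquad \cK f:=A[f]:\na_v^2\cM+16\pi\cM f .
\end{equation}
In the variables $\bar x=\mS^{-1}x$, $\bar v=v+\mR\bar x$, we have $\cT=\bar v\cdot\na_{\bar x}-\bar x\cdot\na_{\bar v}$. The space
\[
\cV:=\mathrm{span}\{1,\ \bar x,\ \bar v,\ |\bar x|^2,\ \bar x\cdot\bar v,\ |\bar v|^2,\ \bar x\times\bar v\}
\]
is $\cT$-invariant and consists of collision invariants. Let $\Pi g$ be the element of $\cV\cM$ with the same moments against $\cV$ as $g$. The constraint on $\Psi$ becomes $\Pi f_0=0$, and it is propagated in time. To adjust moments we also fix a nonzero $0\le\chi_0\in C_c^\infty(\BB_1)$, and we let $\Pi_cg$ be the element of $\cV\chi_0$ with the same moments as $g$.

Integration by parts gives $a\||z|e^{ah}g\|\le\|e^{ah}\na g\|$. Hence
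\begin{equation}\label{equiv}
\|f\|_{X_a^N}\sim\sum_{k\le N}\|\lr z^{N-k}e^{ah}\na^kf\| .
\end{equation}

\subsubsection{Circular orbits and the threshold}
The matrix $J$ is skew-symmetric and $J^2=-\mathbb I$, so $e^{tJ}=\cos t+J\sin t$ is orthogonal. Write $(\dot x,\dot v)=Jz$. The inequality $(r\alpha+\sqrt{1-r^2}\beta)^2\le r\alpha^2+(1+r)\beta^2$, applied to the horizontal components, gives the first of the bounds
\begin{equation}\label{orbit}
|x|^2+|\dot x|^2\le2a_*|z|^2,\qquad |v|^2+|\dot v|^2\ge(1-r)|z|^2 .
\end{equation}
The second follows because the two left sides add up to $2|z|^2$. Equality holds on the circular orbit, identified in \cite{CHJ}, through the unit vector
\[
z_c:=(\sqrt{a_*}\,e_1,-\sqrt{1-a_*}\,e_2).
\]
Its position at time $t$ is $x_c(t)=\sqrt{a_*}(e_1\cos t-e_2\sin t)$. On the orbit of $Rz_c$, the equilibrium has density $e^{-a_*R^2/2}$, while the perturbation may have size $e^{-aR^2/2}$. If $a<a_*$, a cloud placed there collides with itself long before it feels the equilibrium. We show that a fixed fraction of it reaches any prescribed multiple of its initial energy. The proof uses the classical barrier of the strong maximum principle, with a corrector in the spirit of \cite{Ev} to average over the fast rotation.

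\subsubsection{The effective collision frequency}
Two rates appear throughout:
\[
\nu_0:=\rho\lr v^{-1},\qquad \nu=\nu(h):=(1+h)^{1/2}e^{-a_*h}.
\]
The function $\nu$ is decreasing and $\nu(0)=1$. The rate $\nu_0$ is the pointwise friction. The weight-transfer lemma of \cite{CHJ} converts it into the rate $e^{-(a_*+\epsilon)h}$. We obtain the optimal rate $\nu$ from a Hardy inequality on velocity spheres, followed by an average along orbits. Orbit averages and compactness are also used in \cite{HJ}.

\subsubsection{Strategy of nonlinear stability}
We use weights which \emph{increase} in time on the region $\{h\le H(t)\}$, where $t\nu(H(t))\sim1$. The dissipation then controls the nonlinear coefficients, except on the shell $h\approx H(t)$. At the endpoint $a=a_*$ the contribution of this shell is just integrable in time. As in \cite{CHJ}, we separate a collisional region in $x$ from a region close to vacuum. As in \cite{GMM,CM}, the remaining local term is controlled by the linearized flow. A Fourier multiplier of the kind used in \cite{JLT,AL} spares us macroscopic estimates for the derivatives.

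\subsection{Organization of the paper}
Section \ref{S2} contains the functional inequalities, and Section \ref{S3} the energy estimate and the linear theory. Theorem \ref{T1} is proved in Section \ref{S4}, Theorem \ref{T2} and Corollary \ref{C} in Section \ref{S5}. The reduction and the local theory are in the Appendix.

\section{Landau collision operator and a sharp weight-transfer lemma}\label{S2}
Put $\sigma:=A[\mu]$ and $|\xi|_\sigma^2:=\sigma\xi\cdot\xi$. We often use the identity
\begin{equation}\label{null}
\Phi(v-v_*)v=\Phi(v-v_*)v_* .
\end{equation}
The first two parts of the next lemma are classical \cite{DL,Guo}.

\begin{lem}\label{sig}
{\rm(i)} We have $|\xi|^2_\sigma\sim\lr v^{-3}(|\xi|^2+|v\times\xi|^2)$, $B[\mu]=-\sigma v$ and $\tr\sigma=|v|_\sigma^2+8\pi\mu\sim\lr v^{-1}$.

{\rm(ii)} If $|g|\le\mu^{1/2}$, then $|A[g]\xi\cdot\xi'|\ls|\xi|_\sigma|\xi'|_\sigma$ and $|B[g]\cdot\xi|\ls\lr v^{-1/2}|\xi|_\sigma$.

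{\rm(iii)} There is $c_0>0$ such that $A[g]\ge c_0\sigma$ whenever $g\ge0$ and $\|g-\mu\|_{L^1(|v|\le1)}\le c_0$.
\end{lem}
\begin{proof}
We have $A[g]\xi\cdot\xi=\int|v-v_*|^{-3}|(v-v_*)\times\xi|^2g(v_*)dv_*$. If $g\ge0$, we keep only $|v_*|\le1$ and note that
\[
\int_{|v_*|\le1}|(v-v_*)\times\xi|^2\mu(v_*)dv_*\sim|\xi|^2+|v\times\xi|^2 .
\]
Replacing $\mu$ by $g$ as in (iii) changes this by a relative error $O(c_0)$. This gives the lower bounds. For $g=\mu^{1/2}$, the region $|v-v_*|\le\lr v/2$ contributes $O(\lr v^{-3}|\xi|^2)$. Elsewhere we use $|(v-v_*)\times\xi|\le|v\times\xi|+|v_*||\xi|$. This gives the upper bound, and (ii) follows from the Cauchy--Schwarz inequality and $|B[g]|\ls\lr v^{-2}$. Finally, \eqref{null} gives $B[\mu]=-\sigma v$, and the divergence of this identity gives the trace.
\end{proof}

Next we set
\[
m:=a_*|z|^2-|x|^2,\qquad q:=\mS x\cdot v,\qquad \Omega:=\{|q|<m+1\},\qquad\text{so that}\quad\rho=e^{-a_*h}e^{m/2}.
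\]

\begin{lem}[Sharp weight transfer]\label{transfer}
{\rm(i)} There is a Schwartz function $\Theta(z)$ with $\cT\Theta\le\nu(\one_\Omega-\frac14)$.

{\rm(ii)} On $\Omega$ we have $\nu\ls\lr x\rho$.

{\rm(iii)} There is $C$ such that, for every $x$ and every $u=u(v)$,
\[
\int\one_\Omega\,\nu u^2dv\le\frac18\int\nu u^2dv+C\int\big(\rho|\na_vu|_\sigma^2+\nu_0u^2\big)dv .
\]
\end{lem}
\begin{proof}
(i) Along an orbit, $|x(t)|^2=\alpha-\beta\cos2(t-t_0)$ with $\beta\ge0$, and $\alpha\le a_*|z|^2$ by \eqref{orbit}. Therefore $m\ge\beta\cos2(t-t_0)$, while $q=x\cdot\dot x=\beta\sin2(t-t_0)$. So $|q|\le m$ during at least a quarter of the period. Take a smooth $0\le\iota\le1$ with $\iota=0$ on $(-\infty,-1]$ and $\iota=1$ on $[0,\infty)$. Set $k:=\iota(m-q)\iota(m+q)\le\one_\Omega$ and
\[
\Theta(z):=\frac{\nu(h)}{2\pi}\int_0^{2\pi}t\,k(e^{tJ}z)\,dt .
\]
Then $\cT\Theta=\nu(k-\bar k)$, where the orbit average $\bar k$ is at least $\frac14$. All derivatives of $k$ grow at most polynomially, so $\Theta$ is a Schwartz function.

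(ii) Since $|z|^2\le2(|x|^2+|m|)$, we have $\nu\ls\lr x\lr me^{-m/2}\rho$. On $\Omega$ we have $m>-1$.

(iii) The vector field $Y:=|v|^2\mS x-qv$ satisfies
\[
Y\cdot v=0,\qquad \na_v\cdot Y=-2q,\qquad Y\cdot\xi=(v\times\mS x)\cdot(v\times\xi).
\]
Thus $Y\cdot\na_v$ annihilates $m$ and $h$, and $|Y\cdot\xi|\ls\lr z^{7/2}|\xi|_\sigma$ by Lemma \ref{sig}. Let $\Gamma:=\operatorname{sgn}(q)\min\{|q|,(m+1)_+\}$. Then $|\Gamma|+\Gamma^2\ls e^{m/2}$ and $Y\cdot\na_v\Gamma=\one_\Omega|v\times\mS x|^2$ almost everywhere. Integrating $\na_v\cdot(\nu\lr z^{-4}\Gamma u^2Y)$ in $v$, we obtain
\[
\int\one_\Omega\,\nu\frac{|v\times\mS x|^2}{\lr z^4}u^2dv
=2\int\frac{\nu\Gamma}{\lr z^4}\big(qu^2-u\,Y\cdot\na_vu\big)dv
\ls\int\big(\nu_0u^2+\nu^{\frac12}|u|\,\rho^{\frac12}|\na_vu|_\sigma\big)dv .
\]
On the part of $\Omega$ where $|z|$ is large and $m\le|z|$, we have $|x|\sim|v|\sim|z|$ and $|q|\le|z|+1$. There $|v\times\mS x|^2=|v|^2|\mS x|^2-q^2\sim\lr z^4$. On the rest of $\Omega$ we have $\nu\ls\nu_0$. Young's inequality concludes the proof.
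\end{proof}

We turn to the commutators. Let $\phi$ be Lipschitz with $|\phi'|\le1$, and let $0\le\epsilon_1\le1$. For $0\le k\le N$ we set
\begin{equation}\label{Wk}
W_k:=\lr z^{N-k}e^{\phi(h)+\epsilon_1\Theta},\qquad u_k:=W_k\na^kf,\qquad p:=\na_v\log W_k .
\end{equation}
Then $\na\log W_k=\beta z+\epsilon_1\na\Theta$ with $\beta=\phi'+(N-k)\lr z^{-2}$. Integration by parts gives
\begin{equation}\label{ibp}
\int W_k^2\na^kf\cdot\big(A[g]:\na_v^2\na^kf\big)=-\int A[g]\na_vu_k\cdot\na_vu_k+\int\mathsf V[g]\,|u_k|^2,
\end{equation}
where $\mathsf V[g]:=A[g]p\cdot p+B[g]\cdot p-4\pi g$.

Let $[u]_{\mathsf p}(x,v)$ be the $L^{\mathsf p}$ norm of $u(\cdot,v)$ for the normalized Lebesgue measure on the ball of centre $x$ and radius $1/\lr x$. On this ball $\rho$, $\nu$, $\lr z$ and $W_k$ vary by bounded factors. The nonlinear terms will be measured by
\[
\cA[g](x,v):=\lr x^{2-N}\sum_{n\le N}\int\frac{\lr{(x,v_*)}^{N-n}}{|v-v_*|}\,[\na^ng]_2(x,v_*)\,dv_* .
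\]

\begin{lem}\label{comm}
Let $N\ge4$. Then
\begin{equation}\label{ptw}
|\mathsf V[g]|+|g|+\lr x^2\big(|v|^{-1}*_v|g|\big)\ls\cA[g].
\end{equation}
Let $\alpha=\alpha_1\nu_0+\alpha_2$ with constants $\alpha_1,\alpha_2\ge0$. If $\cA[g]\le\alpha$, then
\begin{equation}\label{com}
\Big|\int W_k^2\na^kf\cdot\big[\na^k,A[g]:\na_v^2\big]f\Big|\ls\sum_{n\le k}\int\alpha|u_n|^2 .
\end{equation}
If $\cA[f]\le\alpha$, the same bound holds for $|\int W_k^2\na^kf\cdot\na^k(f^2)|$.
\end{lem}
\begin{proof}
With $(\mathsf p_0,\mathsf p_1,\mathsf p_2)=(2,4,\infty)$, the rescaled Sobolev inequalities read
\begin{equation}\label{sob}
[u]_{\mathsf p_i}\ls\sum_{l\le i}\lr x^{-l}[\na_x^lu]_2 .
\end{equation}
Since $N\ge4$, they give $\cG:=\sum_{j\le2}|v|^{-1}*_v(\lr z^{2-j}|\na^jg|)\ls\cA[g]$. Now \eqref{ptw} follows from \eqref{null} and the formulas $B[g]=\Phi*\na_vg$ and $8\pi g=-\sum\Phi_{ij}*\pa_{v_i}\pa_{v_j}g$.

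\step{Step 1: One derivative on $g$.} Let $\pa=\pa_{z_i}$, and let $u$ be a component of $\na^{k-1}f$. We integrate by parts first in $v$ and then in $z_i$:
\begin{align*}
\int W_k^2\,\pa u\,A[\pa g]:\na_v^2u={}&\int W_k^2\Big(\tfrac12A[\pa^2g]+(\pa\log W_k)A[\pa g]\Big)\na_vu\cdot\na_vu\\
&-\int W_k^2\,\pa u\,\big(B[\pa g]+2A[\pa g]p\big)\cdot\na_vu .
\end{align*}
All the coefficients are $O(\cG)$. For $A[\pa g]p$ this follows from \eqref{null}. For $(\pa\log W_k)A[\pa g]$ it is clear if $\pa=\pa_{x_i}$. If $\pa=\pa_{v_i}$, we use $v_iA[\pa_{v_i}g]=A[v_i\pa_{v_i}g]+\pa_{v_i}(v_i\Phi)*g$. So these terms are $O(\int\alpha|u_k|^2)$.

\step{Step 2: At least two derivatives on $g$.} Put $\cG_j:=|v|^{-1}*_v|\na^jg|$. The remaining terms are bounded by
\begin{equation}\label{Ij}
\int\cG_j\,W_k|\na^{k+2-j}f|\,|u_k|,\qquad 2\le j\le\min\{N,k+2\}.
\end{equation}
Let $i:=(j+2-N)_+$, so that $i\le\min\{2,j-2\}$. By \eqref{sob} and Minkowski's inequality,
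\begin{gather*}
[\cG_j]_{\mathsf p_{2-i}}\ls\lr x^{j-2}\cA[g],\\
[W_k\na^{k+2-j}f]_{\mathsf p_i}\ls\sum_{l\le i}\lr x^{-l}\lr z^{l+2-j}[u_{k+2-j+l}]_2\ls\lr x^{2-j}\sum_{n\le k}[u_n]_2 .
\end{gather*}
We apply H\"older's inequality on each ball, sum over a covering of $\R^3_x$ with bounded overlap, and integrate in $v$. This proves \eqref{com}.

Finally, $|\na^k(f^2)|\ls\sum_{n\le k/2}|\na^nf||\na^{k-n}f|$, and $|\na^nf|\ls\cG_{n+2}$ with $g=f$. Since $n+2\le N$, these terms are again of the form \eqref{Ij}.
\end{proof}

The next lemma is where the condition $a\ge a_*$ enters. For $a\in[a_*,1)$ and $H\ge0$, define
\begin{equation}\label{defd}
\begin{gathered}
a_1:=\max\Big\{a,\frac{1+a_*}2\Big\},\qquad \phi^H(h):=\min\Big\{a_1h,\ ah+\Big(a-\frac{a_*}4\Big)(H-h)_+\Big\},\\
\dd^2:=\sum_{k\le N}\int\nu\lr z^{2(N-k)}e^{2\phi^H}|\na^kf|^2,\qquad \lambda:=\nu(H)^{\frac12}(1+H)^{-\frac34}\le1 .
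\end{gathered}
\end{equation}

\begin{lem}\label{coef}
For $N\ge4$ we have $\cA[f]\le C\dd\,(\nu_0^{1/2}+\lambda)$, with $C$ independent of $H$.
\end{lem}
\begin{proof}
Let $\varpi:=\nu^{-1/2}e^{-\phi^H}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\cA[f](x,v)\ls\dd\,\lr x^{\frac72-N}\Big(\int\frac{\varpi(x,v_*)^2}{|v-v_*|^2}dv_*\Big)^{\frac12}.
\end{equation}
Since $a\ge a_*\ge\frac12$, we have
\[
\tfrac{a_*}2h-a_1h\le-\tfrac h2,\qquad \tfrac{a_*}2h-ah-\big(a-\tfrac{a_*}4\big)(H-h)_+\le-\tfrac{a_*}2H-\tfrac18|h-H| .
\]
Hence $\varpi\ls e^{-h/2}+\varpi_1$, where
\[
\varpi_1:=(1+H)^{-\frac14}e^{-\frac{a_*}2H}e^{-\frac{|h-H|}{10}}=\lambda(1+H)^{\frac14}e^{-\frac{|h-H|}{10}} .
\]
The term $e^{-h/2}$ contributes $O(\dd\rho^{1/2}\lr v^{-1})$ to \eqref{CS}. So does $\varpi_1$ when $|x|^2\le H/4$, because then $\varpi_1\le e^{-3H/20}e^{-h/10}\le\rho\mu^{1/10}$.

If $|x|^2>H/4$, then $\lr x^{7/2-N}\ls(1+H)^{-1/4}$. It remains to see that $\int e^{-|h(x,v_*)-H|/5}|v-v_*|^{-2}dv_*$ is bounded uniformly in $x,v,H$. In polar coordinates centred at $v$, this follows from $\sup_{c\in\R}\int_\R e^{-|s^2/2-c|/5}ds<\infty$.
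\end{proof}

\section{Energy estimates and decay for the linearized equation}\label{S3}
The linearization of \eqref{pert} is
\begin{equation}\label{lineq}
(\pa_t+\cT)f=\kappa\big(A[\cM]:\na^2_vf+\cK f\big)=\kappa\rho Lf,\qquad Lf:=Q(\mu,f)+Q(f,\mu).
\end{equation}
We denote its evolution operator by $U(t,s)$. It acts on every $X^n_a$ with $0<a<1$ (see the Appendix), and it commutes with $\Pi$.

\subsection{Energy method with time-dependent weights}
For a Lipschitz function $\phi(t,h)$ we set
\[
E_\phi:=\sum_{k\le N}\|\lr z^{N-k}e^\phi\na^kf\|^2,\qquad D_\phi:=\sum_{k\le N}\|(\nu+\nu_0)^{\frac12}\lr z^{N-k}e^\phi\na^kf\|^2 .
\]
We always assume that $\phi-ah$ is bounded above on the time interval considered, so that these quantities are finite.

\begin{prop}\label{energy}
Let $N\ge4$, $a\in[a_*,1)$ and $\delta\in(0,\frac12]$. There are $\epsilon_\delta\in(0,1)$, $C>0$ and $\chi\in C_c^\infty(\R^6)$ with the following property. Assume that
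\begin{equation}\label{adm}
\delta\le\pa_h\phi\le1-\delta,\qquad 0\le\pa_t\phi\le\epsilon_\delta\,\nu(h).
\end{equation}
Let $F=\cM+f\ge0$ be a smooth solution on $[t_0,T]$. Define $\dd,\lambda$ by \eqref{defd} for some continuous $H(t)\ge0$, and assume that $\dd\le\epsilon_\delta$. Then, with $\cN:=\dd^2+\lambda\dd$,
\begin{equation}\label{en}
\sup_{[t_0,T]}E_\phi+\int_{t_0}^TD_\phi\,dt\le CE_\phi(t_0)+C\int_{t_0}^T\Big(\cN E_\phi+e^{2\phi(t,0)}\|\chi f\|_{H^{-1}}^2\Big)dt .
\end{equation}
For solutions of \eqref{lineq}, the same holds with $N=0$, $\cN=0$ and any $a\in(0,1)$.
\end{prop}
\begin{proof}
We treat \eqref{pert}. For \eqref{lineq} one takes $\cI=\R^3$ below and omits the nonlinear terms.

\step{Step 1: The collisional region.} Lemma \ref{coef} gives, for every $\epsilon>0$,
\begin{equation}\label{Asmall}
\cA[f]\le\epsilon\nu_0+C_\epsilon\cN .
\end{equation}
By \eqref{ptw} at $v=0$, we get $\lr x^2\|f(x,\cdot)\|_{L^1(|v|\le1)}\ls\epsilon\rho+C_\epsilon\cN$. We apply Lemma \ref{sig}(iii) to $F/\rho$. For a large constant $C_1$ it yields
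\[
A[F]\ge c_0\one_\cI\,\rho\sigma,\qquad \cI:=\{x:\lr x^2\rho\ge C_1\cN\}.
\]
With the notation \eqref{Wk}, set
\[
\cD_k:=\int\one_\cI\rho|\na_vu_k|_\sigma^2+\int(\nu+\nu_0)|u_k|^2,\qquad\cD:=\sum_{k\le N}\cD_k .
\]

\step{Step 2: The principal terms.} Since $J$ is skew-symmetric, $\na^kf\cdot\na^k\cT f=\frac12\cT|\na^kf|^2$. Therefore
\[
\frac12\frac d{dt}\|u_k\|^2=\int(\pa_t\phi+\epsilon_1\cT\Theta)|u_k|^2+\kappa\int W_k^2\na^kf\cdot\na^k\big(A[F]:\na_v^2f+8\pi f^2+\cK f\big).
\]
Take $\epsilon_\delta\le\epsilon_1/16$. We use Lemma \ref{transfer}(i), together with (iii) for $x\in\cI$ and (ii) for $x\notin\cI$. The first integral is then at most
\[
-\frac{\epsilon_1}{16}\int\nu|u_k|^2+C\epsilon_1\int\big(\one_\cI\rho|\na_vu_k|^2_\sigma+\nu_0|u_k|^2\big)+C\cN\|u_k\|^2 .
\]
The term in which no derivative falls on $A[F]$ is given by \eqref{ibp}, with $\mathsf V[F]=\mathsf V[\cM]+\mathsf V[f]$. By Lemma \ref{sig}(i),
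\[
\mathsf V[\cM]\le-\rho\big(\beta(1-\beta)|v|_\sigma^2+4\pi\mu\big)+C\epsilon_1\nu_0,
\]
and $\delta\le\beta\le1-\delta/2$ for large $|z|$. The term $\mathsf V[f]$ is controlled by \eqref{ptw} and \eqref{Asmall}. We fix $\epsilon_1$ and $\epsilon$ small. For $K$ large, the terms of this step add up to at most
\[
-c\cD_k+C\cN\|u_k\|^2+C\|u_k\|^2_{L^2(\BB_K)} .
\]

\step{Step 3: The commutators.} Let $\psi(x):=\iota\big(\lr x^2\rho/(C_1\cN)-2\big)$, with $\iota$ as in the proof of Lemma \ref{transfer}. (If $\cN=0$, take $\psi=1$.) Then
\[
|\na^j(\psi\cM)|\ls\one_\cI\lr x^j\rho\mu^{\frac12},\qquad |\na^j((1-\psi)\cM)|\ls\cN\lr x^{j-2}\mu^{\frac12}.
\]
In particular $\cA[(1-\psi)\cM]\ls\cN$. By Lemma \ref{comm} and \eqref{Asmall}, the commutator with $A[(1-\psi)\cM+f]$ and the term $f^2$ contribute at most $C\epsilon\sum_{n\le k}\cD_n+C_\epsilon\cN E_\phi$.

The commutator with $A[\psi\cM]$ consists of terms $A[\na^j(\psi\cM)]:\na_v^2\na^{k-j}f$ with $1\le j\le k$. We integrate by parts once in $v$. We then use Lemma \ref{sig}(ii), together with $\lr x^jW_k\le W_{k-j}$ and $|\na_v\log W_n|_\sigma\ls\lr v^{-1/2}$. Each such term contributes $O(\cD_k^{1/2}\cD_{k-j}^{1/2})$.

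\step{Step 4: The operator $\cK$.} The first condition in \eqref{adm} gives, for $j\le k$,
\[
\lr x^{k-j}W_k(x,v)\ls\lr v^N\mu(v)^{\delta-1}\mu(v_*)^\delta\,W_j(x,v_*).
\]
Consequently
\begin{equation}\label{K}
W_k|\na^k\cK f|\ls\rho\mu^{\frac\delta2}\sum_{j\le k}\big(|u_j|+\|\mu^{\frac\delta2}u_j\|_{L^2_v}\big),
\end{equation}
and $\cK$ contributes at most $C\sum_{j\le k}\int\rho\mu^{\delta/2}|u_j|^2$. Moreover,
\begin{equation}\label{small}
\rho\mu^{\frac\delta2}=o\big(\nu_0+\lr z^{-2}\nu\big)\qquad\text{as }|z|\to\infty .
\end{equation}
Indeed, we compare with $\nu_0$ when $|v|$ is large, and we use $a_*<1$ when $|v|$ is bounded. We enlarge $K$, and add the inequalities for $k=0,\dots,N$ with rapidly decreasing coefficients $\mathsf c_k>0$. This gives
\begin{equation}\label{en1}
\frac d{dt}\sum_k\mathsf c_k\|u_k\|^2+c\cD\le C\cN E_\phi+Ce^{2\phi(t,0)}\|f\|^2_{H^N(\BB_K)} .
\end{equation}

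\step{Step 5: Local gain of regularity.} Let $\chi\in C_c^\infty(\BB_{2K})$ be radial and equal to $1$ on $\BB_K$. We decrease $\epsilon_\delta$ so that $\cI\supset\{|x|\le2K\}$. Then $g:=\chi f$ solves $(\pa_t+\cT)g=\kappa S$, with
\[
S=\na_v\cdot(\chi A[F]\na_vf)-(\chi B[F]+A[F]\na_v\chi)\cdot\na_vf+8\pi\chi f^2+\chi\cK f .
\]
Since $\|f\|_{X^N_{1/4}}\ls\dd\le1$, the functions $A[F]$, $B[F]$ and $f$ are bounded in the algebra $H^N(\BB_{2K})$. Let $\zeta=(\xi,\eta)$ be the Fourier variable of $z$. Using \eqref{K}, we obtain
\begin{equation}\label{gS}
e^{2\phi(t,0)}\int\lr\zeta^{2N}\big(\lr\eta^2|\hat g|^2+\lr\eta^{-2}|\hat S|^2\big)d\zeta\ls\cD .
\end{equation}
The operator $\cT$ keeps its form in the variable $\zeta$. Put $\mathfrak m:=\lr\zeta^{-1}\cT\lr\eta$, so that $|\mathfrak m|\le1$. Since $\ddot\eta=-\eta$ along the flow, \eqref{orbit} gives
\[
\cT\mathfrak m\ge\lr\zeta^{-1}\big(|\dot\eta|^2\lr\eta^{-3}-\lr\eta\big)\ge(1-r)\lr\zeta\lr\eta^{-3}-2 .
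\]
Let $\mathcal J:=e^{2\phi(t,0)}\int\mathfrak m\lr\zeta^{2N}|\hat g|^2d\zeta$, so that $|\mathcal J|\ls E_\phi$. We differentiate $\mathcal J$ and use \eqref{gS}, the bound $|\pa_t\phi(t,0)|\le1$, and the inequality $\lr\zeta^{2/5}\le\lr\zeta\lr\eta^{-3}+\lr\eta^2$. This yields
\[
(1-r)\,e^{2\phi(t,0)}\|g\|^2_{H^{N+1/5}}\le\frac{d\mathcal J}{dt}+C\cD .
\]
Insert $\|g\|^2_{H^N}\le\epsilon\|g\|^2_{H^{N+1/5}}+C_\epsilon\|g\|^2_{H^{-1}}$ in \eqref{en1}, with a new small $\epsilon$. Integration in time gives \eqref{en}.
\end{proof}

\subsection{Decay for the linearized equation}
We use the following theorem \cite{DL,Guo}. The operator $L$ is symmetric in $L^2(\mu^{-1}dv)$, and its kernel is spanned by $\mu,v\mu,|v|^2\mu$. If $\mathbb P$ is the orthogonal projection onto the kernel, then
\begin{equation}\label{coer}
-\int g\,Lg\,\mu^{-1}dv\ge c\int\lr v^{-1}|g-\mathbb Pg|^2\mu^{-1}dv .
\end{equation}
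In this subsection we write $\|g\|_a:=\|e^{ah}g\|$.

\begin{lem}\label{obs}
Let $\chi\in C_c^\infty(\R^6)$ and $\epsilon>0$. There is $C$ such that every solution of \eqref{lineq} in $X^0_{1/2}$ with $\Pi f=0$ satisfies
\[
\int_s^{s+1}\|\chi f\|^2_{H^{-1}}dt\le\epsilon\int_s^{s+1}\|\lr z^6f\|^2dt+C\big(\|f(s)\|^2_{1/2}-\|f(s+1)\|_{1/2}^2\big).
\]
\end{lem}
\begin{proof}
Suppose not. After a translation in time, we find solutions $f_n$ on $(0,1)$ for which the left side equals $1$, $\int_0^1\|\lr z^6f_n\|^2dt\le1/\epsilon$, and the last bracket tends to $0$. We allow coefficients $\kappa_n(t)\in[\kappa_-,\kappa_+]$ and parameters $r_n\to r<1$, which gives the uniformity claimed in the Introduction.

Let $f$ be a weak limit of a subsequence. By \eqref{coer}, $f_n-\mathbb Pf_n\to0$ in $L^2$ with any polynomial weight in $v$. So $\kappa_n\rho Lf_n\to0$ in distributions. It follows that $f=\mathbb Pf$, $(\pa_t+\cT)f=0$ and $\Pi f=0$. Moreover, $\pa_t(\chi f_n)$ is bounded in $L^2_tH^{-2}$. By the Aubin--Lions lemma, $\chi f_n\to\chi f$ in $L^2_tH^{-1}$. Hence $f\ne0$.

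Write $f/\cM=\alpha+\beta\cdot\bar v+\gamma|\bar v|^2$, with coefficients depending on $(t,\bar x)$. The transport equation gives, in distributions,
\[
\na\gamma=0,\qquad \pa_i\beta_j+\pa_j\beta_i=-2\delta_{ij}\pa_t\gamma,\qquad\na\alpha=2\gamma\bar x-\pa_t\beta .
\]
The first two equations force $\beta=\beta_0(t)+\mathsf K(t)\bar x-\gamma'(t)\bar x$, with $\mathsf K$ skew-symmetric. The matrix $\na^2\alpha=(2\gamma+\gamma'')\mathbb I-\mathsf K'$ is symmetric, so it is a multiple of $\mathbb I$. Thus $f(t)\in\cV\cM$ for almost every $t$. Then $f=\Pi f=0$, a contradiction.
\end{proof}

\begin{prop}\label{lin}
Let $0<b\le a<1$ and $\Pi g=0$. Then, for $t\ge s$,
\[
\|U(t,s)g\|_b\ls\omega(t-s)^{\frac{a-b}{a_*}}\|g\|_a .
\]
In particular,
\begin{equation}\label{locdec}
\|U(t,s)(\mathbb I-\Pi)g\|\ls\lr{t-s}^{-l}\|g\|_a\qquad\text{for all }g\in X^0_a\text{ and }l<a/a_* .
\end{equation}
\end{prop}
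\begin{proof}
By translation we may take $s=0$. Let $f(t)=U(t,0)g$ with $\|g\|_a=1$.

\step{Step 1: The range $\frac12\le b\le a$.} We apply \eqref{en} with $\phi=ah$, and sum Lemma \ref{obs} over unit intervals. Since $2a>a_*$, we have $\|\lr z^6f\|^2\ls D_\phi$, so the term with $\epsilon$ is absorbed. Thus $\sup_t\|f(t)\|_a\ls1$. The same argument with $\phi=bh$ shows that $y(t):=\|f(t)\|_b^2$ satisfies
\[
\sup_{t\ge T}y(t)+\int_T^\infty\|\nu^{\frac12}f\|_b^2\,dt\ls y(T).
\]
For every $h_0\ge0$ we have $y\le\nu(h_0)^{-1}\|\nu^{1/2}f\|_b^2+Ce^{-2(a-b)h_0}$. Averaging over $[T,2T]$ gives
\[
y(2T)\le\frac{C}{T\nu(h_0)}\,y(T)+Ce^{-2(a-b)h_0}.
\]
For large $T$, choose $h_0$ with $T\nu(h_0)=32C$. Then $e^{-a_*h_0}\sim\omega(T)$, and so
\[
y(2T)\le\tfrac1{32}\,y(T)+C'\omega(T)^{2(a-b)/a_*}.
\]
Since $2(a-b)/a_*\le2$, iteration gives the claim.

\step{Step 2: Duality.} The dual of $X^0_b$ for the scalar product of $X^0_{1/2}$ is $X^0_{1-b}$, and $\Pi$ is self-adjoint. The adjoint of $U$ is the evolution operator of \eqref{lineq} with $\cT$ replaced by $-\cT$ and $\kappa$ reversed in time. Let $O=\mathrm{diag}(1,-1,1)$. The map $(x,v)\mapsto(Ox,-Ov)$ turns $-\cT$ back into $\cT$, and it preserves $L$, $h$ and $\cV$. So Step 1 applies to the adjoint, which settles the range $0<b\le a\le\frac12$. If $b<\frac12<a$, we compose the two estimates at time $t/2$.
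\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}
We first remove the local term from \eqref{en}.

\begin{lem}\label{close}
In the nonlinear setting of Proposition \ref{energy}, assume that $\Pi f=0$, $\int_{t_0}^T\dd^2dt\le1$ and $\int_{t_0}^T\lambda^2dt\le C_0$. Assume also that
\begin{equation}\label{Lcond}
\int_s^Te^{2\phi(t,0)}\|U(t,s)g\|^2dt\le C_0\|e^{\phi(s,h)}g\|^2\qquad\text{whenever }\Pi g=0,\ t_0\le s\le T .
\end{equation}
Then $\sup_{[t_0,T]}E_\phi+\int_{t_0}^TD_\phi\,dt\le CE_\phi(t_0)$, where $C$ depends on $\delta$ and $C_0$ but not on $t_0$ or $T$.
\end{lem}
\begin{proof}
Let $Y(\tau)^2:=\sup_{[t_0,\tau]}E_\phi+\int_{t_0}^\tau D_\phi\,dt$. By \eqref{en} and Gr\"onwall's inequality,
\[
Y(\tau)\ls E_\phi(t_0)^{\frac12}+\|e^{\phi(t,0)}f\|_{L^2((t_0,\tau)\times\R^6)} .
\]
We have $\Pi Q(f,f)=0$. By \eqref{ptw} and Lemma \ref{coef}, $\|e^\phi Q(f,f)\|\ls\dd(D_\phi^{1/2}+\lambda E_\phi^{1/2})$. We insert Duhamel's formula
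\[
f(t)=U(t,t_0)f(t_0)+\int_{t_0}^t\kappa(s)U(t,s)Q(f,f)(s)\,ds,
\]
and use Minkowski's inequality and \eqref{Lcond}. This gives
\[
Y(\tau)\ls E_\phi(t_0)^{\frac12}+\int_{t_0}^\tau\dd\,\big(D_\phi^{\frac12}+\lambda E_\phi^{\frac12}\big)dt .
\]
Split $[t_0,T]$ into $n$ intervals $[\tau_i,\tau_{i+1}]$ on each of which $\int\dd^2dt\le1/n$. Then
\[
Y(\tau_{i+1})\le CY(\tau_i)+Cn^{-\frac12}Y(\tau_{i+1}).
\]
We fix $n\ge4C^2$ and iterate $n$ times.
\end{proof}

Given $\delta$, let $H_\delta$ solve $H_\delta'=\epsilon_\delta\nu(H_\delta)$ with $H_\delta(0)=0$. Then $\epsilon_\delta t=\int_0^{H_\delta(t)}(1+h)^{-1/2}e^{a_*h}dh$, whence
\begin{equation}\label{H}
e^{-a_*H_\delta(t)}\sim\omega(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
In Steps 1 and 2 we assume that $f_0\in C_c^\infty$, so that the solution is smooth.

\step{Step 1: Global bound.} Let $\delta_0:=\min\{a_*/4,1-a_1\}$. For the rest of the proof, $\dd$ and $\lambda$ are defined by \eqref{defd} with $H=H_{\delta_0}(t)$. Thus
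\[
\int_0^\infty\lambda^2dt=\epsilon_{\delta_0}^{-1}\int_0^\infty(1+H)^{-\frac32}dH<\infty .
\]
The weight $\phi_*(t,h):=\phi^{H(t)}(h)$ has slopes $a_1$, $a_*/4$ and $a$. Since $\nu$ is decreasing,
\[
0\le\pa_t\phi_*\le H'\one_{h\le H}\le\epsilon_{\delta_0}\nu(h).
\]
So \eqref{adm} holds. We have $\phi_*(t,0)=0$ and $\phi_*\ge ah$, and therefore \eqref{Lcond} follows from \eqref{locdec} with $l=\frac23$. Also $\phi_*(0,h)=ah$. As long as $\dd\le\epsilon_{\delta_0}$ and $\int\dd^2dt\le1$, Lemma \ref{close} and \eqref{equiv} give
\begin{equation}\label{glob}
\sup_tE_{\phi_*}+\int D_{\phi_*}dt\le C\|f_0\|^2_{X^N_a}.
\end{equation}
Now $\dd^2\le\min\{E_{\phi_*},D_{\phi_*}\}$. If $\vep_0$ is small, a continuity argument and Proposition \ref{local} show that the solution is global and that \eqref{glob} holds on $[0,\infty)$. This proves (i) for $b=a$.

\step{Step 2: Decay.} Let $0<b<a$, $\ell:=(a-b)/a_*$ and $\delta:=\min\{b,\delta_0\}$. For a fixed final time $T$, consider
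\[
\phi(t,h):=\min\big\{bh,\ ah-(a-b)H_\delta(T-t)\big\}=bh-(a-b)\big(H_\delta(T-t)-h\big)_+ .
\]
As in Step 1, it satisfies \eqref{adm}. By \eqref{H}, $e^{\phi(t,0)}\sim\omega(T-t)^\ell$.

To check \eqref{Lcond}, let $\|e^{\phi(s,h)}g\|=1$ and $\Pi g=0$. Set $g_1:=g\one_{h>H_\delta(T-s)}$ and $g_2:=g-g_1$. Then
\[
g=(\mathbb I-\Pi)g_1+(\mathbb I-\Pi)g_2,\qquad\|g_1\|_{X^0_b}\le1,\qquad\|g_2\|_{X^0_a}\ls\omega(T-s)^{-\ell}.
\]
We apply \eqref{locdec} with $l_1:=\frac{2b}{3a_*}$ to $g_1$, and with $l_2:=\ell+l_1<a/a_*$ to $g_2$. Since $l_2>\max\{\ell,\frac12\}$, splitting the integrals at the midpoint gives
\[
\int_s^T\omega(T-t)^{2\ell}\lr{t-s}^{-2l_1}dt\ls1,\qquad\int_s^T\omega(T-t)^{2\ell}\lr{t-s}^{-2l_2}dt\ls\omega(T-s)^{2\ell}.
\]
So \eqref{Lcond} holds uniformly in $T$. If $\dd\le\epsilon_\delta$ on $[t_0,T]$, Lemma \ref{close} and \eqref{glob} yield
\begin{equation}\label{dec}
\|f(T)\|_{X^N_b}\ls E_\phi(T)^{\frac12}\ls E_\phi(t_0)^{\frac12}\ls\omega(T-t_0)^\ell\|f_0\|_{X^N_a}.
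\end{equation}
For $b=a_*/4$ we have $\delta=\delta_0$, so we may take $t_0=0$. Since $\phi_*\le a_1h$, for every $h_0$ we have
\[
\dd(t)^2\le\nu(h_0)E_{\phi_*}(t)+C_{h_0}\|f(t)\|^2_{X^N_{a_*/4}} .
\]
Hence $\dd(t)\to0$, uniformly over the data. For general $b$, \eqref{dec} therefore holds with a time $t_0$ independent of the data. Together with \eqref{glob}, this gives the estimate in (i).

\step{Step 3: General data.} Let $\chi_n$ be cutoffs tending to $1$, and let $F_0^n$ be a sufficiently fine mollification of $F_0$. Then
\[
f_0^n:=(\mathbb I-\Pi_c)\big(\chi_n(F_0^n-\cM)\big)\in C_c^\infty
\]
tends to $f_0$ in $X^N_a$, and $\Pi f_0^n=0$. Since $F_0\ge\cM/2$ on $\BB_1$, we have $\cM+f_0^n\ge0$ for large $n$. By Proposition \ref{local}(ii), the corresponding solutions converge in $X^0_a$, locally uniformly in time. The limit solves \eqref{pert}, and the estimates pass to the limit by weak lower semicontinuity. Uniqueness follows from the same proposition. This proves (i).

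\step{Step 4: Lower bound.} Let $c_1\in(0,1)$ be small, and define $R$ by $T\nu(R^2/2)=c_1$. Thus $e^{-a_*R^2/2}\sim\omega(T)$. Take $0\le\varphi\in C_c^\infty(\BB_1)$ with $\|\varphi\|=1$, and set
\[
\varphi_R(t,z):=R^3\varphi\big(R(e^{-tJ}z-Rz_c)\big),\qquad \mathsf e:=\vep R^{-N}e^{-aR^2/2},\qquad f_0:=c_2\,\mathsf e\,(\mathbb I-\Pi_c)\varphi_R(0).
\]
Then $(\pa_t+\cT)\varphi_R=0$. On the support $\Sigma_t$ of $\varphi_R(t)$ we have
\[
h=\tfrac12R^2+O(1),\qquad|x|^2=a_*R^2+O(1),\qquad|v|\sim R,\qquad \rho+R^2\nu_0\ls c_1/T .
\]
For a fixed small $c_2$ and large $T$, we have $\cM+f_0>0$, $\Pi f_0=0$ and $\|f_0\|_{X^N_a}\le\vep$. By \eqref{glob}, $\|\na^jf\|_{L^2(\Sigma_t)}\ls\mathsf eR^j$ for $j\le2$, and $\int\dd^2dt\ls\vep^2$.

On $\Sigma_t$, \eqref{ptw} gives $|A[F]|\ls\nu_0+R^{-2}\cA[f]$ and $|f|\ls\cA[f]$. Also, \eqref{K} with $\phi=ah$ gives $\|\cK f\|_{L^2(\Sigma_t)}\ls\mathsf e\,c_1/T$. So \eqref{pert} and Lemma \ref{coef} imply
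\[
\Big|\frac d{dt}\int f\varphi_R\,dz\Big|\ls\mathsf e\Big(\frac{c_1}T+\frac{\dd}{\sqrt T}+\dd\lambda\Big).
\]
The integral of the right side over $[0,T]$ is $O(\mathsf e(c_1+\vep))$, while $\int f_0\varphi_R(0)\,dz=c_2\mathsf e$. If $c_1$ and $\vep_0$ are small, we conclude that $\|f(T)\|_{L^2(\Sigma_T)}\ge c_2\mathsf e/2$. By \eqref{equiv},
\[
\|f(T)\|_{X^N_b}\gtrsim\vep\,e^{-(a-b)R^2/2}\sim\vep\,\omega(T)^{\frac{a-b}{a_*}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{C}}\label{S5}
\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\varrho\in(0,\frac1{10})$ and $a'>a(1+2\varrho)^2$. If $\vartheta=1$, we also require $a'<(\sqrt{a_*}-2\varrho)^2$, which is possible because $a<a_*$. Let $R$ be a large parameter, on which the constants below do not depend, and set
\[
\vep:=\exp\{-a'(R^2/2)^\vartheta\}.
\]
Every positive power of $\vep$ decays faster than every power of $R$, and
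\begin{equation}\label{thin}
\rho\le\vep\qquad\text{for }|x|\ge(\sqrt{a_*}-2\varrho)R .
\end{equation}
Take $\varphi\in C_c^\infty(\BB_{2\varrho})$ with $0\le\varphi\le1$ and $\varphi=1$ on $\BB_\varrho$. We define
\[
G(t,z):=\varphi(e^{-tJ}z/R-z_c),\qquad f_0:=\vep(\mathbb I-\Pi_c)G(0).
\]
Then $(\pa_t+\cT)G=0$, and $\Pi_cG(0)=O(R^8)$ in every $C^n$. Hence $F_0=\cM+f_0>0$, $\Pi f_0=0$, and $\|f_0\|_{X^N_{a,\vartheta}}\to0$ as $R\to\infty$.

Assume for contradiction that $\|f(t)\|_{X^4_{b,\vartheta}}\le\Lambda$ on $[0,T^*)$. Then $T^*=\infty$ by Proposition \ref{local}. The Sobolev inequality on unit balls gives
\begin{equation}\label{apriori}
\|f(t)\|_{C^{1/2}}\le C,\qquad|f|\le Ce^{-bh^\vartheta/2}.
\end{equation}
We use the operator $\cL:=\pa_t+\cT-\kappa A[F]:\na_v^2$. It obeys the maximum principle, and $\cL F=8\pi\kappa F^2\ge0$.

\step{Step 1: Smallness from the entropy.} Since $\cL\cM\le C\cM$, we have $F\ge\frac12e^{-Ct}\cM$, so the $H$-theorem applies to $F$. Together with the Csisz\'ar--Kullback inequality, it gives
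\[
\|f(t)\|_{L^1}^2\ls\int\Big(F_0\log\frac{F_0}\cM-F_0+\cM\Big)dz\le\int f_0\log\frac{F_0}{\cM}\,dz\ls\vep R^8 .
\]
The H\"older bound in \eqref{apriori} gives $\|f\|_{L^\infty}^{13}\ls\|f\|_{L^1}$, and the second bound gives $|f|\ls\|f\|_{L^\infty}^{1/2}\lr z^{-3}$. For large $R$ we deduce that
\begin{equation}\label{core}
|f|+|A[f]|\le\vep^{1/60}.
\end{equation}

\step{Step 2: The cloud persists for a time of order $1/\vep$.} Fix $\gamma\in(0,\frac1{60})$ such that $(1-\gamma)(1-2\gamma)>a_*+\gamma$. Put $\delta:=\gamma/4$ and
\[
\Xi:=(1+h/R^2)^{-3},\qquad Z_1:=\vep^\gamma\exp\{-(1-\delta)h-\epsilon_1\lr z^{-2}\Theta\},\qquad Z_2:=\vep\big(\tfrac18+C_2\vep t\big)\Xi .
\]
We claim that, for suitable $\epsilon_1$ and $C_2$ and large $R$, the function $w:=f-\vep G$ satisfies
\begin{equation}\label{barrier}
|w|<Z_1+Z_2\qquad\text{for }0\le t\le T:=(8C_2\vep)^{-1}.
\end{equation}
This is true at $t=0$, and $w/Z_2\to0$ as $|z|\to\infty$, uniformly on $[0,T]$. If \eqref{barrier} fails, there is a first time of contact, and $\cL(Z_1+Z_2)\le|\cL w|$ at a point of contact. We show that the opposite inequality holds everywhere at that time.

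At that time $|f|\le Z_1+C\vep\Xi$. Distinguishing the cases $\rho\ge\vep^2$ and $\rho<\vep^2$, we find
\begin{equation}\label{young}
\vep^\gamma\rho^{1-\delta}\le\vep^{\gamma/2}\rho+\vep^2 .
\end{equation}
Therefore, for $j=0,2$,
\begin{equation}\label{Af}
\int\frac{\lr{v_*}^j|f(x,v_*)|}{|v-v_*|}dv_*\ls\frac{\vep^\gamma\rho^{1-\delta}}{\lr v}+\vep R^{2+j}\ls\vep^{\gamma/2}\nu_0+\vep R^{2+j}.
\end{equation}
Set $\tilde\nu:=\nu_0+\lr z^{-2}\nu\gtrsim e^{-(a_*+\gamma)h}$. The constants $c,C$ below do not depend on $C_2$.

$\bullet$ Lemma \ref{transfer}(i),(ii) and Lemma \ref{sig}(i) give
\[
\cT Z_1\ge\epsilon_1\big(\tfrac14\lr z^{-2}\nu-C\nu_0\big)Z_1,\qquad-A[\cM]:\na_v^2Z_1\ge\big(\delta(1-\delta)\rho\tr\sigma-C\epsilon_1\nu_0\big)Z_1 .
\]
We fix $\epsilon_1$ small, and estimate $A[f]:\na_v^2Z_1$ by \eqref{null} and \eqref{Af} with $j=2$. This yields
\[
\cL Z_1\ge(c\tilde\nu-C\vep R^4)Z_1 .
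\]

$\bullet$ With primes denoting derivatives in $h$, we have $\na_v^2\Xi=\Xi'\,\mathbb I+\Xi''v\otimes v$. Here $\Xi'<0$, $\Xi''\le\frac12|\Xi'|$ and $|\na_v^2\Xi|\ls|\Xi'|\ls R^{-2}\Xi$. Thus $A[\cM]:\na_v^2\Xi\le-\frac12\rho\,|\Xi'|\tr\sigma$. By \eqref{Af} with $j=0$,
\[
\cL Z_2\ge(C_2-C)\vep^2\Xi .
\]

$\bullet$ We have $\cL w=\kappa(\vep A[F]:\na_v^2G+8\pi f^2+\cK f)$. The first term is $O(\vep^2\Xi)$ by \eqref{thin} and \eqref{Af}. Next, $f^2\ls\vep^\gamma\tilde\nu Z_1+\vep^2\Xi$. Finally,
\[
|\cK f|\ls\lr v^2\cM\big(|A[f]|+|f|\big)\ls\big(\rho\mu^{\frac\delta2}+\vep^{1-\gamma}R^2\big)Z_1 .
\]
By \eqref{small}, $\rho\mu^{\delta/2}$ is an arbitrarily small multiple of $\tilde\nu$ outside a fixed ball. Inside that ball we use \eqref{core} instead, which gives $|\cK f|\ls\vep^{1/60-\gamma}\tilde\nu Z_1$. For large $R$ we obtain
\[
|\cL w|\le\big(\tfrac c2\tilde\nu+C\vep^{1-\gamma}R^2\big)Z_1+C\vep^2\Xi .
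\]

$\bullet$ It remains to check that $C\vep^{1-\gamma}R^4Z_1\le\frac c2\tilde\nu Z_1+\vep^2\Xi$ for large $R$. This is clear where $\tilde\nu\ge\vep^{1-2\gamma}$. Elsewhere $e^{-(a_*+\gamma)h}\ls\vep^{1-2\gamma}$, and the choice of $\gamma$ gives
\[
\vep^{1-\gamma}R^4Z_1\ls\vep R^4\,\Xi\,e^{-(1-\gamma)h}\ls\vep^{1+\frac{(1-\gamma)(1-2\gamma)}{a_*+\gamma}}R^4\,\Xi=o(\vep^2\Xi).
\]

Altogether, $\cL(Z_1+Z_2)-|\cL w|\ge(C_2-C)\vep^2\Xi$, which is positive if $C_2$ is large. This proves \eqref{barrier}. In particular \eqref{Af} holds on $[0,T]$. By \eqref{thin} and \eqref{young}, we also have
\begin{equation}\label{cloud}
F\ge\vep/2\qquad\text{on }\{G=1\},\quad0\le t\le T .
\end{equation}

\step{Step 3: Ejection to high energy.} Fix $K\ge1$ with $b(1+K^2)^\vartheta\ge4a'$. Let $\mathbf e:=(0,e_3)\in\R^6$, so that $e^{tJ}\mathbf e=(e_3\sin t,e_3\cos t)$. We define
\[
y:=e^{-tJ}z/R-z_c-(t/T)K\mathbf e,\qquad\Upsilon:=(\varrho^2/16-|y|^2)_+ .
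\]
Then $(\pa_t+\cT)y=O(\vep)$. On the support of $\Upsilon$,
\[
\big|x/R-x_c(t)-(t/T)Ke_3\sin t\big|\le\varrho/4,\qquad|v|\le(K+2)R .
\]
Since $x_c(t)\perp e_3$, this support stays in the region \eqref{thin}. So $A[F]\le C\vep R^2\,\mathbb I$ there, by \eqref{Af}. If moreover $|\sin t|\le\varrho/(4K)$, then $|x/R-x_c(t)|\le\varrho/2$. By \eqref{cloud}, $F(t,x,\cdot)\ge\vep/2$ on a ball of radius $\varrho R/2$ contained in $\{|v_*|\le2R\}$. By scaling, $A[F]\ge c\vep R^2\,\mathbb I$ at these times.

Let $0\le\iota_0(t)\le1$ be continuous, $2\pi$-periodic and supported in $\{|\sin t|\le\varrho/(4K)\}$, with $\iota_0(0)=1$. Let $y_v$ be the velocity component of $e^{tJ}y$. For fixed $y$, set
\[
n(t,y):=\iota_0(t)|y_v|^2,\qquad\bar n(y):=\frac1{2\pi}\int_0^{2\pi}n(t,y)dt,\qquad\tilde n(t,y):=\int_0^t\big(n(s,y)-\bar n(y)\big)ds .
\]
These are quadratic forms in $y$ with bounded coefficients. By \eqref{orbit}, $y_v$ cannot vanish on a time interval unless $y=0$. Hence $\bar n\ge c|y|^2$. The bounds on $A[F]$ give, for some $c_3>0$,
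\[
\kappa A[F]:\na_v^2\Upsilon^5=\frac\kappa{R^2}\big(80\Upsilon^3A[F]y_v\cdot y_v-10\Upsilon^4\tr A[F]\big)\ge\vep\big(c_3\Upsilon^3n-C\Upsilon^4\big).
\]
The function $P:=\Upsilon^5+c_3\vep\Upsilon^3\tilde n(t,y)$ is $C^1$ in $t$ and $C^2$ in $z$. Its second term replaces $n$ by its average:
\[
\cL P\le\vep\Upsilon^3(C\Upsilon-c_3\bar n)+C\vep^2 .
\]
Where $\Upsilon>0$ we have $|y|^2=\varrho^2/16-\Upsilon$, so that $C\Upsilon-c_3\bar n\le C'\Upsilon-c'\le C_3\Upsilon^2$. Thus $\cL P\le C_3\vep P+C_4\vep^2$. It follows that
\[
\underline F:=\vep\big(e^{-C_3\vep t}P-C_4\vep^2t\big)
\]
satisfies $\cL\underline F\le0\le\cL F$. Moreover, $\underline F(0)\le\vep G(0)$ with support away from $\BB_1$, so $\underline F(0)\le F_0$. Also $\underline F\le0$ outside a compact set. The maximum principle gives $F\ge\underline F$ on $[0,T]$.

We evaluate this at $t=T$ and $y=0$, where $h=(1+K^2)R^2/2$. Since $\vep T=1/(8C_2)$, we get $F\ge c\vep$ at this point, for large $R$. On the other hand, $\cM=o(\vep)$ there, and \eqref{apriori} and the choice of $K$ give $|f|\le C\vep^2$. This is a contradiction.
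\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We return to the original variables.

Let $a>a_*$ and $\vep:=\|F_0-M(0)\|_{X^N_a}$. Let $P$ range over the span of the thirteen polynomials in $\Psi$. The differential of $P\mapsto\Psi(M(0)e^P)$ at $P=0$ is a Gram matrix. By the inverse function theorem, there is a distribution $M_1$ of the form \eqref{MB} with $\Psi(M_1(0))=\Psi(F_0)$, whose parameters are $O(\vep)$-close to those of $M$. Uniformly in time,
\[
|h_{M_1}-h_M|\ls\vep(1+h_M),\qquad\|M_1-M\|_{X^N_a}\ls\vep .
\]
Fix $a'\in(\max\{a_*,b\},a)$. For small $\vep$, the exponent $a'$ lies above the threshold of $M_1$, and $bh_M-1\le a'h_{M_1}\le ah_M+1$. We apply Theorem \ref{T1} to $M_1$ with exponent $a'$. Its constants are locally uniform in $M_1$, and the estimate follows.

If $a<a_*$, the claim is Theorem \ref{T2}. If $a=a_*$, take $M_1=\mathsf m\,e^{-(1+s)h_M}$ with $s>0$ small. It has the same rotation parameter as $M$, and $\|M_1-M\|_{X^N_a}\ls s$. The space $X^N_{a_*}$ of $M$ is the space $X^N_{a_*/(1+s)}$ of $M_1$. So Theorem \ref{T2}, applied to $M_1$, gives the claim.
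\end{proof}

\section{Appendix}
We first recall the reduction of \cite{CHJ}. Subtract the moving centre of $M$, and choose the axes so that $\mathsf R=\mathsf d\,\mR$. Then
\[
2h_M=\mathsf A(t)|x|^2+2\mathsf B(t)\,x\cdot v+\mathsf C(t)|v|^2+2\mathsf d\,x\cdot\mR v .
\]
The coefficients are periodic, with $\mathsf C>0$, $\mathsf C'=-2\mathsf B$, $\mathsf B'=\mathsf C-\mathsf A$ and $\mathsf A\mathsf C-\mathsf B^2=\mathsf d^2$. Put
\[
\bar x=\frac{\mathsf d\,x}{\sqrt{\mathsf C}},\qquad\bar v=\frac{\mathsf Cv+\mathsf Bx}{\sqrt{\mathsf C}},\qquad s=\int_0^t\frac{\mathsf d}{\mathsf C(\tau)}\,d\tau .
\]
Along the characteristics, $d\bar x/ds=\bar v$ and $d\bar v/ds=-\bar x$. Moreover, $2h_M=|\mS\bar x|^2+|\bar v-\mR\bar x|^2$. The new variables are $(s,\mS\bar x,\bar v-\mR\bar x)$. The Coulomb operator $Q$ commutes with translations, orthogonal maps and dilations of $v$. Hence $F/\mathsf m$ solves \eqref{red} with $\kappa=\mathsf m\mathsf C/\mathsf d$.

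The local theory follows the usual iteration scheme; compare \cite{CHJ,HST}.

\begin{prop}\label{local}
Let $0<a<1$.

{\rm(i)} Every $0\le F_0\in\bigcap_nX^n_a$ generates a maximal smooth solution $F\ge0$ of \eqref{red} on an interval $[0,T^*)$. If $T^*<\infty$, then $\|\lr z^5F(t)\|_{H^4}$ is unbounded.

{\rm(ii)} Two nonnegative solutions in $L^\infty([0,T];X^4_a)$ satisfy $\|F(t)-F'(t)\|_{X^0_a}\le C\|F_0-F'_0\|_{X^0_a}$, where $C$ depends on $T$ and on their norms.
\end{prop}
\begin{proof}
For a smooth $G\ge0$, consider the linear equation $(\pa_t+\cT)F=\kappa Q(G,F)$. We use \eqref{ibp} and Lemma \ref{comm} with $\phi=ah$ and $\epsilon_1=0$, and we discard the nonpositive diffusion term. As in \eqref{CS}, $\sup\cA[G]\ls\|\lr z^{N+1}G\|_{H^N}$. The product $GF$ is treated like $f^2$, the factor with fewer derivatives playing the role of $g$. This gives
\[
\frac d{dt}\|F\|_{X^4_a}\ls\|G\|_{X^4_a}\|F\|_{X^4_a},
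\]
where we use the equivalent Hilbert norms given by \eqref{equiv}. For $N\ge5$ we take $i=\min\{2,(j+3-N)_+\}$ in \eqref{Ij}, which still satisfies $i\le j-2$. Then $g$ carries at most $N-1$ derivatives unless $j=N$, and in that case the other factor carries at most four. Hence
\[
\frac d{dt}\|F\|_{X^N_a}\ls\|G\|_{X^{N-1}_a}\|F\|_{X^N_a}+\|G\|_{X^N_a}\|F\|_{X^{N-1}_a}.
\]
For two pairs $(G,F)$ and $(G',F')$, we bound $A[G-G']$ in $L^2_xL^\infty_v$, $e^{ah}\na_v^2F'$ in $L^\infty_xL^2_v$ and $e^{ah}F'$ in $L^\infty$. This gives
\[
\frac d{dt}\|F-F'\|_{X^0_a}\ls\|G\|_{X^4_a}\|F-F'\|_{X^0_a}+\|F'\|_{X^4_a}\|G-G'\|_{X^0_a}.
\]
This computation only requires the regularity $X^4_a$, and it proves (ii).

The linear equation is solved by adding $\epsilon\lr z^{-2}\Delta_zF$ and letting $\epsilon\to0$. This term preserves nonnegativity and adds at most $C\epsilon\|F\|_{X^N_a}$ to the estimates. We now iterate the map $G\mapsto F$. The first estimate bounds the iterates in $X^4_a$, on an interval depending only on $\|F_0\|_{X^4_a}$. By induction on $N$, the second bounds them in every $X^N_a$ on the same interval. The third gives their convergence. For the solution so obtained, \eqref{ibp} and Lemma \ref{comm} give
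\[
\frac d{dt}\|F\|_{X^4_a}\ls\|\lr z^5F\|_{H^4}\|F\|_{X^4_a},
\]
which is the continuation criterion.
\end{proof}

The same linear construction with $G=\cM$ defines $U(t,s)$ on every $X^n_a$, because $\cK$ is bounded on these spaces by \eqref{K}.

\end{document}
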